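\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Overlays of levels and multi-parametric partition matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many bases of an $n$-element matroid can be optimal when the weights depend linearly on $p$ parameters? The standard upper bound is $O(n^{2p})$. For a partition matroid the question concerns the overlay of many $k$-levels, or equivalently a Minkowski sum of $k$-set polytopes. We reduce this problem to the case of one point set. It follows that the number of optimal bases of a partition matroid is
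$$O\left(n^{5p/4+\eps}\right),$$
and that its worst-case order is $n^{p+o(1)}$ if and only if the $k$-set conjecture holds in dimensions up to $p+1$. For $p=2$ and parts in convex position we obtain the sharp exponent unconditionally. In particular, the overlay of any number of planar higher-order Voronoi diagrams with $n$ sites in total has complexity $O(n^{2+\eps})$. We also give applications to matroids with few cyclic flats and to partitions by parallel hyperplanes.
\end{abstract}
\maketitle

\section{Introduction}

The parametric matroid problem is a basic counting problem in combinatorial optimization. Each of the $n$ elements of a matroid has a weight that is an affine function of $\lambda\in\R^p$. One asks how many bases are the unique basis of minimum weight for some $\lambda$.

Put $d=p+1$ and record the coefficients of the weight of an element $e$ in a vector $w_e\in\R^d$. The bases in question give distinct vertices of the polytope
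$$\conv\Big\{\sum_{e\in B}w_e : B \text{ is a basis}\Big\},$$
which we call a \emph{$d$-dimensional shadow} of the matroid. The same vertices are the candidate solutions in convex matroid optimization with $d$ criteria.

\begin{thm}[Dey 1998 \cite{Dey}, Eppstein 1998 \cite{Epp}, Onn 2003 \cite{Onn}]\label{known}
A $d$-dimensional shadow of an $n$-element matroid has $O_d(n^{2p})$ vertices. For $p=1$ the maximum is $\Theta(n^{4/3})$.
\end{thm}

The bound $n^{2p}$ comes from counting the orders in which the greedy algorithm can meet the elements. It is still the bound given for several parameters in the recent papers of Hausbrandt and Ruzika \cite{HR} and of Michini and Wang \cite{MW}. It is natural to ask whether the gain for one parameter can be repeated for each of the $p$ parameters.

\subsection*{Partition matroids}
For a finite multiset $W\subset\R^d$, the \emph{$k$-set polytope} $P_k(W)$ is the convex hull of the sums of $k$ elements of $W$. Its vertices correspond to the \emph{$k$-sets} of $W$, which are the $k$-element subsets cut off by open halfspaces. A basis of a partition matroid consists of $k_i$ elements of the $i$-th part for every $i$. Its shadows are therefore the Minkowski sums
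\begin{equation}\label{sum}
P=P_{k_1}(W_1)+\dots+P_{k_m}(W_m).
\end{equation}
Dually, one takes a level in each of $m$ hyperplane arrangements, projects these levels to $\R^p$, and overlays them. Let $v_d(n)$ be the largest number of vertices of \eqref{sum} when $\sum|W_i|\le n$. The number of parts is not restricted.

If every $k_i$ is $1$, the maximum is $\Theta(n^p)$; see Weibel \cite{Wei}. If $m=1$, we have the $k$-set problem. The \emph{$k$-set conjecture} says that $n$ points in $\R^d$ have at most $n^{d-1+o(1)}$ $k$-sets. This problem saw much progress in 2026.
\begin{itemize}
\item In the plane, a power saving over Dey's bound was obtained in \cite{OAI}, and Gu \cite{Gu} proved the conjecture.
\item In $\R^3$, Cao, Qi and Wang \cite{CQW} improved the bound $O(n^{5/2})$ of Sharir, Smorodinsky and Tardos \cite{SST} to $O(n^{5/2-\eps_0})$ for an absolute constant $\eps_0>0$.
\item For $d\geq4$, the bound $O(n^{d-1/d})$ is proved in \cite{Sel}.
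\end{itemize}

These results do not directly control an overlay. A typical vertex of the overlay lies on $p$ walls, each defined by a pair of points. Fixing $p-1$ of the pairs and applying the planar bound along the remaining line gives only $n^{2p-1+o(1)}$. The savings for different walls cannot simply be multiplied, since all the levels might be unusually complicated in the same places. We show that this does not affect the exponent by more than the behavior of single point sets allows.

\subsection*{Notation}
Throughout, $d=p+1\ge2$ is fixed and $[m]=\{1,\dots,m\}$. Let $X\subset\R^{s+1}$ be in general position. A \emph{$j$-facet} of $X$ is an oriented hyperplane spanned by $s+1$ points of $X$ that has exactly $j$ points of $X$ on its negative side. Let $f_s(N,b)$ be the largest total number of $j$-facets, with $j$ ranging over a band of $b$ consecutive integers, of a set of at most $N$ points.

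A number $\gamma\geq 0$ is \emph{$s$-admissible} if there is a constant $C$ with
\begin{equation}\label{adm}
f_s(N,b)\le C\,b^{s+1}(N/b)^{\gamma}\qquad\text{for all }1\le b\le N.
\end{equation}
Let $\alpha_s$ be the infimum of the $s$-admissible numbers, and let $a_s$ be the infimum of the numbers $a$ with $f_s(N,1)=O(N^a)$. Then $s\le a_s\le\alpha_s\le s+1$. The number $0$ is $0$-admissible, so $\alpha_0=0$. In its usual formulation for facets, the $k$-set conjecture in $\R^{s+1}$ is the statement $a_s=s$. Finally, define
$$\beta_p=\max\{\alpha_{s_1}+\dots+\alpha_{s_t}:\ t\geq1,\ s_i\geq 1,\ s_1+\dots+s_t=p\}.$$

A set is in \emph{convex position} if its points are distinct vertices of its convex hull. Finite sets $W_1,\dots,W_m\subset\R^d$ are \emph{generic} if all the coordinates of all their points are algebraically independent. A \emph{tie} of generic sets is a tuple $(c;A_1,\dots,A_m)$ such that:
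\begin{itemize}
\item $c\in\R^d$ is a unit vector and $\emptyset\ne A_i\subset W_i$;
\item the function $\langle c,\cdot\rangle$ is constant on each $A_i$;
\item $\sum_i(|A_i|-1)=p$.
\end{itemize}
Its \emph{type} is the vector $\vec s$ with $s_i=|A_i|-1$. Its \emph{$i$-th level} $\ell_i$ is the number of points of $W_i$ at which $\langle c,\cdot\rangle$ is smaller than on $A_i$.

\subsection*{Our results}
We first treat a bounded number of parts.

\begin{thm}\label{ties}
Let $W_1,\dots,W_m\subset\R^d$ be generic, with $d+1\le|W_i|\le n$, and let $0\le k_i\le|W_i|$. For every $\eps>0$, the number of ties with $|\ell_i-k_i|\le d$ for all $i$ is $O_{d,m,\eps}(n^{\beta_p+\eps})$. If $d=3$ and every $W_i$ is in convex position, then $\beta_2$ can be replaced by $2\alpha_1$.
\end{thm}

We then remove the dependence on the number of parts.

\begin{thm}[Main Theorem]\label{main}
For every $\eps>0$,
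$$v_d(n)=O_{d,\eps}\big(n^{\beta_p+\eps}\big).$$
If $d=3$ and every part is in convex position, then \eqref{sum} has $O_\eps(n^{2\alpha_1+\eps})$ vertices.
\end{thm}

The proofs of these two theorems use none of the recent $k$-set bounds. Inserting those bounds gives explicit exponents.

\begin{cor}\label{explicit}
The following hold for every $\eps>0$.
\begin{itemize}
\item[(a)] $v_d(n)=O_{d,\eps}(n^{5p/4+\eps})$ for all $d$, and $v_3(n)=O_\eps(n^{5/2-\eps_0+\eps})$.
\item[(b)] If $d=3$ and every part is in convex position, then \eqref{sum} has $O_\eps(n^{2+\eps})$ vertices. The exponent $2$ is best possible.
\item[(c)] $v_d(n)=n^{p+o(1)}$ if and only if $a_s=s$ for all $s\le p$.
\end{itemize}
\end{cor}

\begin{remark}
\begin{itemize}
\item[(i)] For $d=3$ and $d=4$, part (a) matches, up to $n^\eps$, the bounds quoted above for a single $k$-set polytope.
\item[(ii)] Part (a) uses the preprints \cite{Gu,CQW,Sel}, part (b) uses only \cite{Gu}, and part (c) uses none of them. The older estimates $\alpha_1\le4/3$ \cite{Dey} and $\alpha_2\le5/2$ \cite[Lemma 5.1]{CCZ} already give $v_d(n)=O(n^{4p/3+\eps})$.
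\item[(iii)] Part (a) fails for general matroids. The direct sum of $p$ copies of Eppstein's example, each with its own parameter, has $\Omega(n^{4p/3})$ optimal bases.
\item[(iv)] We do not determine the exponent of $v_d$ unconditionally for $d\ge3$. By (c), showing that it equals $p$ is exactly as hard as the $k$-set conjecture in dimensions up to $d$. We also do not improve Theorem \ref{known} for arbitrary matroids.
\end{itemize}
\end{remark}

\subsection*{Applications}
A planar Voronoi diagram of order $n/2$ can have $\Theta(n^2)$ cells, so the naive bound for the overlay of two such diagrams is $O(n^4)$. We prove the bound $O(n^{2+\eps})$, whose exponent is sharp, for any number of diagrams of any orders. We then extend Corollary \ref{explicit}(a) to matroids whose components have few cyclic flats. Finally, we bound the number of ways to cut a point set by parallel hyperplanes into pieces of prescribed sizes.

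\subsection*{Organization}
Section \ref{sec:prelim} collects the tools. Theorem \ref{ties} is proved in Section \ref{sec:ties}. The main theorem and Corollary \ref{explicit} are proved in Section \ref{sec:main}. Section \ref{sec:app} contains the applications, and Section \ref{sec:disc} lists open questions. Three lemmas on single point sets are proved in the appendix.

\section{Preliminary}\label{sec:prelim}

We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on fixed parameters but not on $n$ or on the point sets.

\subsection{Bands of levels in one point set}\label{sec:bands}
We quote three results. The first is stated as it is reported in \cite[Section 1.1]{CQW}.

\begin{thm}[Gu {\cite[Theorem 1.3]{Gu}}]\label{gu}
For every $\delta>0$ and $1\le k\le N/2$, a set of $N$ points in general position in the plane has $O_\delta(Nk^\delta)$ $k$-sets.
\end{thm}

\begin{thm}[Cao, Qi and Wang {\cite[Theorem 1.2]{CQW}}]\label{cqw}
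There is an absolute constant $\eps_0>0$ with the following property. Take $N$ points in general position in $\R^3$ that span no vertical plane, and let $j\geq0$, $b\geq1$, $j+b\le N$. The number of spanned planes with between $j$ and $j+b-1$ points below them is $O(N(j+b)^{3/2-\eps_0}b^{1/2+\eps_0})$.
\end{thm}

The third is the second selection lemma with its sharp exponent. We only need it up to an arbitrarily small loss.

\begin{thm}[\cite{Sel}]\label{sel}
Let $s\ge3$ and $\delta>0$. Given $\theta\binom N{s+1}$ simplices spanned by $N$ points in general position in $\R^s$, some point lies in $\Omega_{s,\delta}(\theta^{s+1+\delta}N^{s+1})$ of them.
\end{thm}

The next three lemmas follow from standard arguments, which are given in Appendix \ref{app}.

\begin{lem}\label{robust}
For $s\ge1$ we have $\alpha_s\le2a_s-s$.
\end{lem}

\begin{lem}\label{lower}
For $s\geq1$, some set of at most $2N$ points in general position in $\R^{s+1}$ has at least $f_s(N,1)$ $k$-sets for some $k$. If also $s\le p$, then $v_d((p+2)N)\ge\frac12f_s(N,1)N^{p-s}$.
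\end{lem}

\begin{lem}\label{values}
We have $\alpha_1=1$, $\alpha_2\le\frac52-\eps_0$, and $\alpha_s\le s+1-\frac1{s+1}$ for $s\ge3$.
\end{lem}

\subsection{Generic point sets}
Suppose $W_1,\dots,W_m$ are generic and $\emptyset\ne A_i\subset W_i$, and put $t=\sum(|A_i|-1)$. Choose a base point in each $A_i$ and subtract it from the other points of $A_i$. The resulting $t$ vectors have algebraically independent coordinates. Hence
\begin{equation}\label{generic}
\dim\{c\in\R^d:\langle c,\cdot\rangle\text{ is constant on each }A_i\}=\max(d-t,0).
\end{equation}
In particular, a nonzero $c$ in this space exists only when $t\le p$, and the sets of a tie determine its vector up to sign.

\subsection{Covering a cone by simplicial cones}
We use the pulling triangulation in the following form. Let $K$ be a pointed polyhedral cone of dimension $e$ whose extreme rays are linearly ordered. For a nonzero face $F$, let $\rho(F)$ be its first extreme ray. Call a chain of faces $F_1\subset\dots\subset F_e=K$ with $\dim F_t=t$ a \emph{pulling flag} if $\rho(F_t)\not\subset F_{t-1}$ for $2\le t\le e$.

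\begin{lem}\label{pull}
The simplicial cones spanned by $\rho(F_1),\dots,\rho(F_e)$, taken over all pulling flags, cover $K$.
\end{lem}

\begin{proof}
The case $e=1$ is clear. For $e>1$, start at a point of $K$ and move in the direction opposite to $\rho(K)$. Since $K$ is pointed, we leave $K$, and we do so through a facet that does not contain $\rho(K)$. Apply induction to that facet.
\end{proof}

We call the ray $F_1$ the \emph{foot} of the corresponding simplicial cone.

\section{Proof of Theorem \ref{ties}}\label{sec:ties}

\subsection*{Overview of the proof}
We relax the condition on the $i$-th level to $|\ell_i-k_i|\le b_i$, and we widen these bands until they impose no condition. In the first step we show that widening the $i$-th band by a factor $\sigma$ costs about $\sigma^{\alpha_{s_i}}$ in a normalized count of the ties of type $\vec s$.

This step may change the type. A fixed order of widening could therefore meet a large $s_i$ every time. In the second step we choose the band at random. The expected cost then depends only on $\sum_i\alpha_{s_i}$, which is at most $\beta_p$ for every type.

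Bounding a level through the growth of the bands around it is an idea of Chan \cite{Chan}, and our sampling follows Clarkson and Shor \cite{CS}. For a single point set in $\R^3$, an inequality like Proposition \ref{widen}, without logarithmic factors, is \cite[Proposition 9.2]{CQW}. Subdividing the parts of a multipartite problem separately, so that its structure survives, is a device used by Do \cite{Do} for semi-algebraic hypergraphs.

Put $n_j=|W_j|$. For a real vector $\vec b\in\prod_j[1,n_j]$, call a tie a \emph{$\vec b$-tie} if $|\ell_j-k_j|\le b_j$ for all $j$. Let $T_{\vec s}(\vec b)$ be the number of $\vec b$-ties of type $\vec s$, and define
$$\tau_{\vec s}(\vec b)=\frac{T_{\vec s}(\vec b)}{\prod_{j=1}^m b_j^{s_j+1}},\qquad \tau(\vec b)=\max_{\vec s}\tau_{\vec s}(\vec b).$$
Put $\gamma_0=0$, and fix an $s$-admissible number $\gamma_s$ for each $s\in[p]$.

We begin with the first step.

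\begin{prop}\label{widen}
There is a constant $C=C(d,m,\gamma_1,\dots,\gamma_p)$ such that the following holds with $L=C\log n$. Given $\vec b$, $i\in[m]$ and $\sigma\ge1$, put
$$u_i=\min(\sigma b_i,n_i),\qquad u_j=b_j\ \ (j\ne i),\qquad b'_j=\min(Lu_j,n_j)\ \ (j\in[m]).$$
Then for every type $\vec s$,
$$\tau_{\vec s}(\vec b)\le L^{C}\,\sigma^{\gamma_{s_i}}\,\tau(\vec b').$$
\end{prop}

\begin{proof}
Write $s=s_i$. For each $j\ne i$, fix a set $A_j\subset W_j$ of size $s_j+1$ and a point $x_j\in A_j$. Call a $\vec b$-tie a \emph{target} if its $j$-th set is $A_j$ for all $j\ne i$. We bound the number of targets and then sum over the choices of the $A_j$.

\smallskip\noindent\textbf{The arrangement.}
Let $\Phi$ be the space of vectors $c$ for which $\langle c,\cdot\rangle$ is constant on every $A_j$ with $j\ne i$. By \eqref{generic}, $\dim\Phi=s+1$. Let $\pi$ be the orthogonal projection onto $\Phi$. Again by \eqref{generic}, the projections of any $s+2$ points of $W_i$ are affinely independent. Since $n_i\ge s+2$, the map $\pi$ is injective on $W_i$, and $\pi(W_i)$ is in general position in $\Phi$.

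Let $E=\Phi\times\R$, a space of dimension $s+2$. Put $B_i=W_i$ and $B_j=W_j\setminus A_j$ for $j\ne i$. Define linear forms on $E$ by
$$\varphi_x(c,h)=\langle c,x\rangle-h\quad(x\in B_i),\qquad \varphi_x(c,h)=\langle c,x-x_j\rangle\quad(x\in B_j,\ j\ne i).$$
We call the two rays of $E$ with $c=0$ the \emph{poles}. No form of $B_i$ vanishes on a pole.

Now let $z=(c,h)$ with $|c|=1$. Let $A_i'$ be the set of points of $B_i$ whose forms vanish at $z$. For $j\ne i$, let $A'_j$ consist of $A_j$ and the points of $B_j$ whose forms vanish at $z$. If $A'_i$ is empty, then \eqref{generic} shows that at most $s$ forms vanish at $z$. Otherwise the number of vanishing forms is
$$1+\sum_{j=1}^m(|A'_j|-1)-(p-s)\le s+1.$$
We conclude:
\begin{itemize}
\item[$(*)$] At most $s+1$ forms vanish at $z$, and equality holds exactly when $(c;A'_1,\dots,A'_m)$ is a tie. The $j$-th level of this tie is $|\{x\in B_j:\varphi_x(z)<0\}|$.
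\end{itemize}
We call the ties with $A'_j\supset A_j$ for all $j\ne i$ \emph{extensions}, and we identify them with their rays in $E$. Every target is an extension.

\smallskip\noindent\textbf{The sample.}
For every $j$, put each point of $B_j$ into a set $R_j$ independently with probability $1/u_j$. Then add to $R_i$ a uniformly random set of $s+2$ points of $W_i$. Since $u_i\le n_i$, a given set of $t\le s+1$ points lies in $R_i$ with probability $\lesssim u_i^{-t}$.

Let $Y$ be the number of extensions that are $\vec b'$-ties and whose $s+1$ vanishing forms are all sampled. Writing $\vec s\,'$ for the type of an extension, we have
\begin{equation}\label{EY}
\mathbb E Y\lesssim\sum u_i^{-(s'_i+1)}\prod_{j\ne i}u_j^{-(s'_j-s_j)},
\end{equation}
where the sum is over all extensions that are $\vec b'$-ties.

Say that a form \emph{splits} a subset of $E$ if it takes both a positive and a negative value there. Let $L_0=C_0\log n$. Call the sample \emph{good} if every set of $s+2$ points of $E$ that no sampled form splits is split by at most $L_0u_j$ forms of $B_j$, for each $j$.

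The forms have $O(n^{s+2})$ sign vectors on $E$. So there are only $n^{O(1)}$ possibilities for the set of forms of $B_j$ that split $s+2$ given points. If such a set has more than $L_0u_j$ members, the sample misses it with probability at most $e^{-L_0}$. For large $C_0$, the sample is therefore good with probability greater than $1/2$. By Markov's inequality we can fix a good sample with $Y\le2\,\mathbb EY$. We take $C$ so large that $L\ge L_0+(d+2)^2$.

\smallskip\noindent\textbf{The simplicial cones.}
The zero sets of the sampled forms divide $E$ into closed polyhedral cones. These cones are pointed, because any $s+2$ forms of $B_i$ are linearly independent. Order the rays of this arrangement so that the poles, if they occur, come first. Cover every cone as in Lemma \ref{pull}.

No foot is a pole. Indeed, the foot $F_1$ comes after $\rho(F_2)$ in the order. If $F_1$ were a pole, then $\rho(F_2)$ would be the opposite pole, although $F_2$ is pointed.

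At least $s+1$ sampled forms vanish on any ray of the arrangement. By $(*)$, every foot is thus an extension, and all of its $s+1$ vanishing forms are sampled. A face that contains a given foot is determined by the signs of these forms on its relative interior. Hence each ray is the foot of $O(1)$ simplicial cones.

\smallskip\noindent\textbf{Counting the cones that contain a target.}
Let $\Delta$ be one of the simplicial cones. No sampled form splits its $s+2$ generators, so at most $L_0u_j$ forms of $B_j$ split $\Delta$.

Suppose $\Delta$ contains a target $z$, and let $z'$ be its foot. A form that is negative on exactly one of $z,z'$ either splits $\Delta$ or vanishes on one of these two rays. By $(*)$, the $j$-th level of $z'$ therefore differs from $k_j$ by at most
$$b_j+L_0u_j+2(s+1)\le Lu_j.$$
It also differs from $k_j$ by at most $n_j$. Hence $z'$ is a $\vec b'$-tie and is counted by $Y$. So $O(Y)$ of the simplicial cones contain a target.

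\smallskip\noindent\textbf{Counting the targets in one cone.}
Let $X$ be the set of $x\in W_i$ for which $\varphi_x$ vanishes somewhere on $\Delta\setminus\{0\}$. Such a form splits $\Delta$ or vanishes on a generator. Hence
$$|X|\le L_0u_i+(s+2)(s+1)\le L\sigma b_i.$$
Every other form of $B_i$ has a constant nonzero sign on $\Delta\setminus\{0\}$. Let $g$ of them be negative there.

A target in $\Delta$ with $i$-th level $\ell_i$ gives an $(\ell_i-g)$-facet of $\pi(X)$ in $\Phi$. Different targets give different facets. The numbers $\ell_i-g$ lie in a band of $\lfloor2b_i\rfloor+1$ consecutive integers. By \eqref{adm}, the number of targets in $\Delta$ is $\lesssim b_i^{s+1}(L\sigma)^{\gamma_s}$.

\smallskip\noindent\textbf{Summing.}
The total number of targets is thus $\lesssim b_i^{s+1}(L\sigma)^{\gamma_s}\,\mathbb EY$. We sum over the choices of $(A_j)_{j\ne i}$ and use \eqref{EY}. A given tie is an extension for $O(1)$ of these choices, so
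$$T_{\vec s}(\vec b)\lesssim b_i^{s+1}(L\sigma)^{\gamma_s}\sum_{\vec s\,'}T_{\vec s\,'}(\vec b')\,u_i^{-(s'_i+1)}\prod_{j\ne i}u_j^{-(s'_j-s_j)}.$$
Divide by $\prod_jb_j^{s_j+1}$. Since $u_j=b_j$ for $j\ne i$, and $b'_j\le Lu_j$ for all $j$, we get
$$\tau_{\vec s}(\vec b)\lesssim(L\sigma)^{\gamma_s}\sum_{\vec s\,'}\frac{T_{\vec s\,'}(\vec b')}{\prod_ju_j^{s'_j+1}}\lesssim L^{\gamma_s+p+m}\,\sigma^{\gamma_s}\,\tau(\vec b').$$
The implied constants do not depend on $C$, so the proposition follows for large $C$.
\end{proof}

\begin{remark}\label{convex}
If $s_i=p$, then $\Phi=\R^d$ and $\pi$ is the identity. So $\gamma_p$ only has to satisfy the bound \eqref{adm} for subsets of the sets $W_i$ themselves. A set of $N\geq4$ points in convex and general position in $\R^3$ has exactly $2(j+1)(N-j-2)$ $j$-facets for $0\le j\le N-3$; see \cite{CS,Wel}. A band of width $b$ then contains $O(bN^2)=O(b^3(N/b)^2)$ facets. Hence, if $d=3$ and every $W_i$ is in convex position, Proposition \ref{widen} holds with $\gamma_2=2$.
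\end{remark}

We turn to the second step. Let $\Gamma$ be the maximum of $\sum_i\gamma_{s_i}$ over all types. Fix $0<\delta<1$ and a positive integer $q$, and take $\sigma=n^{1/q}$. Write $\vec b^{(i)}$ for the vector $\vec b'$ that Proposition \ref{widen} produces from $\vec b$ and $i$. Put
$$G(\vec b)=\log_n\max\big(1,\tau(\vec b)\big).$$

Given $\vec b$, choose a type $\vec s$ with $\tau_{\vec s}(\vec b)=\tau(\vec b)$. Applying Proposition \ref{widen} to this one type, once for each $i$, gives
$$G(\vec b)\le\frac{\gamma_{s_i}}q+C\log_nL+G(\vec b^{(i)})\qquad(i\in[m]).$$
Averaging over $i$ yields an inequality in which the type no longer appears:
\begin{equation}\label{walk}
G(\vec b)\le\frac{\Gamma}{mq}+C\log_nL+\frac1m\sum_{i=1}^mG(\vec b^{(i)}).
\end{equation}

Start at $\vec b_0=(d,\dots,d)$ and make $J=\lceil(1+\delta)mq\rceil$ steps. Each step replaces $\vec b$ by $\vec b^{(i)}$, for an independent uniformly random $i\in[m]$. Let $\vec b_J$ be the final vector. By \eqref{walk},
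$$G(\vec b_0)\le\frac{J\,\Gamma}{mq}+JC\log_nL+\mathbb E\,G(\vec b_J).$$

There are at most $2\prod_jn_j^{s_j+1}$ ties of type $\vec s$. Hence $G\le p+m+1$ everywhere, and $G(n_1,\dots,n_m)\le\log_n2$.

No coordinate ever decreases. The chosen coordinate either reaches $n_i$ or is multiplied by at least $n^{1/q}$. So $\vec b_J=(n_1,\dots,n_m)$ whenever every index is chosen at least $q$ times. The number of times a given index is chosen has mean at least $(1+\delta)q$ and variance at most $3q$. By Chebyshev's inequality, some index is chosen fewer than $q$ times with probability at most $3m/(\delta^2q)$. Therefore
$$G(\vec b_0)\le\Big(1+\delta+\frac1q\Big)\Gamma+\frac{3m(p+m+1)}{\delta^2q}+JC\log_nL+\log_n2.$$

Choose the $\gamma_s$ so that $\Gamma\le\beta_p+\eps/2$. Then choose $\delta$ small, and after that $q$ large. The last two terms tend to $0$ as $n\to\infty$. Hence $\tau(\vec b_0)\le n^{\beta_p+\eps}$ for all large $n$, and there are $O(n^{\beta_p+\eps})$ $\vec b_0$-ties.

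For $d=3$ and sets in convex position, Remark \ref{convex} gives $\Gamma\le\max(2,2\gamma_1)=2\gamma_1$. This finishes the proof of Theorem \ref{ties}. \qed

\section{Proof of the main theorem}\label{sec:main}

\subsection*{Overview of the proof}
Each facet of $P$ involves at most $p$ of the parts. Summing Theorem \ref{ties} directly over these groups of parts would lose too much when some parts are small. We therefore replace every point of a small part by many nearby copies, which gains a factor $|W_i|/n$ for each part involved.

Put $n_i=|W_i|$. Parts with $k_i\in\{0,n_i\}$ only translate $P$, so we discard them. The polytope $P$ is the convex hull of finitely many points that depend continuously on the data. A small perturbation therefore cannot decrease its number of vertices, and we may assume that the $W_i$ are generic. A small perturbation also preserves convex position.

If $\sum(n_i-1)<d$, there are fewer than $2d$ points and $P$ has $O(1)$ vertices. Otherwise $P$ is $d$-dimensional, by \eqref{generic}.

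\smallskip\noindent\textbf{From vertices to facets.}
Consider a facet of $P$ with inner unit normal $c$. Let $A_i$ be the set of points of $W_i$ at which $\langle c,\cdot\rangle$ takes its $k_i$-th smallest value, counted with multiplicity. Let $\ell_i$ be the number of points with a smaller value, so that $\ell_i<k_i\le\ell_i+|A_i|$.

The facet is a translate of $\sum_iP_{k_i-\ell_i}(A_i)$. It has dimension $p$, so $\sum(|A_i|-1)\ge p$, and equality holds by \eqref{generic}. Call $I=\{i:|A_i|\ge2\}$ the \emph{support} of the facet. Then $1\le|I|\le p$, and the facet has at most $2^{2p}$ vertices. It is therefore enough to count facets.

\smallskip\noindent\textbf{Facets with a given support.}
Let $F_I$ be the number of facets with support $I$. We claim that
\begin{equation}\label{support}
F_I\lesssim n^{\beta_p+\eps}\prod_{i\in I}\frac{n_i}n .
\end{equation}

For $i\in I$ let $g_i=\lceil(d+1)n/n_i\rceil$. Replace each point of $W_i$ by $g_i$ very close copies, chosen so that the new sets $W_i^*$ are generic. Then $d+1\le|W_i^*|\le(d+2)n$.

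Take a facet with support $I$, and choose one copy of every point of $\bigcup_{i\in I}A_i$. If the copies are close enough, this choice gives a tie of $(W^*_i)_{i\in I}$ whose vector is close to $c$. Its $i$-th level lies between $g_i\ell_i$ and $g_i(\ell_i+|A_i|)$, and hence within $dg_i$ of $g_ik_i$.

Different facets and different choices give different ties. Since $|A_i|\ge2$ for $i\in I$, we obtain at least $F_I\prod_{i\in I}g_i^2$ ties. They have at most $\prod_{i\in I}(2dg_i+1)$ different vectors of levels. By Theorem \ref{ties}, each such vector belongs to $O(n^{\beta_p+\eps})$ ties. Hence $F_I\lesssim n^{\beta_p+\eps}\prod_{i\in I}g_i^{-1}$, which proves \eqref{support}.

\smallskip\noindent\textbf{Summing over supports.}
Since $\sum n_i\le n$,
$$\sum_{1\le|I|\le p}\ \prod_{i\in I}\frac{n_i}n\le\sum_{t=1}^p\Big(\sum_i\frac{n_i}n\Big)^t\le p.$$
Together with \eqref{support}, this proves the first statement.

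Suppose now that $d=3$ and that each $W_i$ is in convex position. Through each point of $W_i$ there is a sphere that has all the other points of $W_i$ strictly inside. Place the copies of the point on that sphere, very close to it, and then perturb them to be generic. The set $W_i^*$ is then in convex position, so the second statement of Theorem \ref{ties} applies. This finishes the proof of the main theorem. \qed

\begin{proof}[Proof of Corollary \ref{explicit}]
(a) By Lemma \ref{values}, $\alpha_1=1$, $\alpha_2/2<5/4$, and $\alpha_s/s\le(s+2)/(s+1)\le5/4$ for $s\ge3$. Hence $\beta_p\le5p/4$. Also $\beta_2=\max(2,\alpha_2)=\alpha_2\le5/2-\eps_0$.

(b) The upper bound follows from $\alpha_1=1$. For the lower bound, take $\lfloor n/2\rfloor$ generic parts of size two, with $k_i=1$. Then $P$ is a zonotope with $\Theta(n^2)$ vertices.

(c) If $a_s=s$ for all $s\le p$, then $\alpha_s=s$ by Lemma \ref{robust}, so $\beta_p=p$. Zonotopes show that $v_d(n)=\Omega(n^p)$. Conversely, if $v_d(n)=n^{p+o(1)}$, then Lemma \ref{lower} gives $f_s(N,1)\le N^{s+o(1)}$ for all $1\le s\le p$.
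\end{proof}

\section{Applications}\label{sec:app}

\subsection{Overlays of higher-order Voronoi diagrams}
The order-$k$ Voronoi diagram of a finite set $S\subset\R^p$ divides $\R^p$ into convex cells on which the set of the $k$ nearest points of $S$ is constant. The cells of an overlay are the full-dimensional intersections of one cell from each diagram.

\begin{cor}\label{voronoi}
Let $S_1,\dots,S_m\subset\R^p$ with $\sum|S_i|\le n$, and let the orders $k_i$ be arbitrary. The overlay of the order-$k_i$ Voronoi diagrams of the sets $S_i$ has $O_{p,\eps}(n^{5p/4+\eps})$ cells. In the plane it has $O_\eps(n^{2+\eps})$ cells, edges and vertices, and it can have $\Omega(n^2)$ cells.
\end{cor}

\begin{proof}
Let $W_i=\{(x,|x|^2):x\in S_i\}$, a set in convex position in $\R^d$. The $k_i$ points of $S_i$ nearest to $y$ are those whose lifts have the smallest inner product with $(-2y,1)$. So different cells of the overlay give different vertices of \eqref{sum}, and Corollary \ref{explicit} applies. In the plane, Euler's formula bounds the numbers of edges and vertices.

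For the lower bound, place $\lfloor n/2\rfloor$ sites on each coordinate axis and take any two positive orders that are at most $n/4$. The two diagrams consist of $\Omega(n)$ vertical and $\Omega(n)$ horizontal strips.
\end{proof}

\subsection{Matroids with few cyclic flats}
A flat of a matroid is \emph{cyclic} if it is a union of circuits. Each connected component of a partition matroid has at most two cyclic flats.

For another example, suppose the elements fall into $g$ groups, and independence depends only on how many elements are taken from each group. Then every cyclic flat is a union of groups, so there are at most $2^g$ cyclic flats. This includes the selection of $k$ items subject to quotas on a fixed number of groups.

\begin{cor}\label{cyclic}
If every connected component of an $n$-element matroid has at most $z$ cyclic flats, then each of its $d$-dimensional shadows has at most $v_d(z^2n)=O_{d,\eps}\big((z^2n)^{5p/4+\eps}\big)$ vertices.
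\end{cor}

\begin{proof}
As before, we may assume that the vectors $w_e$ are generic. Let $r$ be the rank function. Let $Q$ be the Minkowski sum of the polytopes
$$P_{r(Z')-r(Z)}\big(\{w_e:e\in Z'\setminus Z\}\big),$$
taken over all components and all pairs $Z\subsetneq Z'$ of cyclic flats of a component. It has at most $v_d(z^2n)$ vertices. It suffices to show that two generic linear functions that are minimized at the same vertex of $Q$ have the same optimal basis.

Move along the segment between the two functions. That vertex of $Q$ remains the unique minimizer, and the order of the elements changes by one adjacent transposition at a time. Suppose that transposing $e$ and $f$ changes the greedy basis. Then $e$ and $f$ lie in one component, and we work in that component. If $S$ is the set of its elements that precede $e$ and $f$, then
$$r(S+e)=r(S+f)=r(S+e+f)=r(S)+1.$$

Let $Z$ be the union of the circuits in the closure of $S$, and define $Z'$ in the same way from $S+e+f$. These are cyclic flats with $Z\subset Z'$, and the displayed equations show that $e,f\in Z'\setminus Z$. The other elements of each closure are coloops of that closure. Hence
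$$r(S)=r(Z)+|S\setminus Z|,\qquad r(S)+1=r(Z')+|S\setminus Z'|.$$

Subtracting gives $|S\cap(Z'\setminus Z)|=k-1$, where $k=r(Z')-r(Z)$. So $e$ and $f$ are tied in positions $k$ and $k+1$ of $Z'\setminus Z$. The corresponding summand of $Q$ then has two minimizers, a contradiction.
\end{proof}

\subsection{Partitions by parallel hyperplanes}
A $k$-set describes a partition by one hyperplane into two pieces of given sizes. We now allow several parallel hyperplanes.

\begin{cor}
Let $W$ be a set of $n$ points in $\R^d$, and let $t_1,\dots,t_q$ be positive integers with sum $n$. The number of ordered partitions of $W$ by parallel hyperplanes into pieces of sizes $t_1,\dots,t_q$ is $O_{d,\eps}((qn)^{5p/4+\eps})$. If $W\subset\R^3$ is in convex position, it is $O_\eps((qn)^{2+\eps})$.
\end{cor}

\begin{proof}
Different partitions give different vertices of $\sum_{i<q}P_{t_1+\dots+t_i}(W)$. Apply Corollary \ref{explicit}.
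\end{proof}

\section{Discussion}\label{sec:disc}

The main question left open is the case of general matroids, and in particular of spanning trees. Is the exponent $4p/3$, attained by direct sums of Eppstein's example, the truth for general matroids? Our proof relies on the fact that a uniform matroid can exchange elements at only one position of the greedy order. This is what gives $\gamma_0=0$. A general connected matroid may admit exchanges at linearly many positions at once, and the same argument then returns only the exponent $2p$.

We also do not know whether $\alpha_s=a_s$ can be proved without determining either number. Such a proof would replace $\beta_p$ in the main theorem by the largest sum of ordinary $k$-set exponents $a_{s_1}+\dots+a_{s_t}$ with $\sum s_i=p$.

Finally, the factor $n^{o(1)}$ in Corollary \ref{explicit}(c) cannot be dropped, because of Lemma \ref{lower} and T\'oth's superlinear lower bound for planar $k$-sets \cite{Toth}. It would be interesting to know whether the planar bound in Corollary \ref{voronoi} can be lowered to $O(n^2)$.

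\appendix
\section{Proofs of the lemmas in Section \ref{sec:bands}}\label{app}

\noindent\textit{Proof of Lemma \ref{robust}.}
Let $a>a_s$. We show that $2a-s$ is $s$-admissible. If $b^2\le N$, then $N\le(N/b)^2$, and so
$$f_s(N,b)\lesssim bN^a=b^{s+1}(N/b)^sN^{a-s}\le b^{s+1}(N/b)^{2a-s}.$$

Suppose $b^2>N$, and put $h=N/b\ge1$ and $\theta=N/b^2<1$. Take a set of at most $N$ points that has $t$ facets with index in $[j,j+b)$. Keep each point independently with probability $\theta$. Note that $\theta N=h^2$ and $\theta b=h$.

The points that span a given one of these facets are all kept with probability $\theta^{s+1}$. Condition on this event. By the inequalities of Markov and Chebyshev, with probability at least $1/2$ the sample has at most $s+1+4h^2$ points and the index of the facet in the sample is within $3h$ of $\theta j$. A sample of that size has $O(h\cdot h^{2a})$ facets with such an index. Hence
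$$t\lesssim\theta^{-(s+1)}h^{2a+1}=b^{s+1}h^{2a-s},$$
as required. \qed

\medskip\noindent\textit{Proof of Lemma \ref{lower}.}
Take a set of at most $N$ points in $\R^{s+1}$ with $f_s(N,1)$ $j$-facets. Choose a very short vector $v$ that is parallel to no spanned hyperplane, and replace each point $x$ by $x+v$ and $x-v$. Every $j$-facet now has exactly $k=2j+s+1$ points strictly on its negative side, and it contains none of the new points. This $k$-set determines the facet and its orientation. A small perturbation restores general position and keeps these $k$-sets. This proves the first statement.

Each of these $k$-sets is the unique optimum for an open set of linear functions. After reflecting the last coordinate if necessary, at least half of them are the unique optimum for some $c\in\R^{s+1}$ with $c_{s+1}=1$.

Regard $\R^{s+1}$ as the span of the first $s+1$ standard basis vectors $e_1,\dots,e_{s+1}$ of $\R^d$. For each $l$ with $s+1<l\le d$, add the part $\{t^2e_{s+1}-2te_l:t\in[N]\}$, from which one element is to be chosen. Setting $c_l=t$ makes the $t$-th element of this part its unique optimum, and it does not affect the other parts. We obtain at least $\frac12f_s(N,1)N^{p-s}$ vertices from at most $(p+2)N$ points. \qed

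\medskip\noindent\textit{Proof of Lemma \ref{values}.}
Theorem \ref{gu} and the first statement of Lemma \ref{lower} give $a_1=1$. So $\alpha_1=1$ by Lemma \ref{robust}.

Applying Theorem \ref{cqw} once for each orientation gives $f_2(N,b)\lesssim b^3(N/b)^{5/2-\eps_0}$.

For $s\ge3$ we use the usual deduction of $k$-set bounds from selection lemmas; see \cite[Chapter 11]{Mat}. Suppose that the facets in a band of width $b$ of an $N$-point set in $\R^{s+1}$ span $\theta\binom N{s+1}$ simplices. Project them to $\R^s$ in a generic direction. By Theorem \ref{sel}, some point lies in $\Omega(\theta^{s+1+\delta}N^{s+1})$ of the projections.

This point lies on the boundary of only $O(N^s)$ of the projections \cite[Section 9.1]{Mat}. By Lov\'asz's lemma, a generic line crosses the simplices of $O(N^s)$ $j$-facets for each $j$ \cite{Wel}. So the point is interior to $O(bN^s)$ of the projections. Hence $\theta^{s+1+\delta}\lesssim b/N$, which gives
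$$f_s(N,b)\lesssim b^{s+1}(N/b)^{s+1-1/(s+1+\delta)}.$$
Now let $\delta\to0$. \qed

\end{document}
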